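\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{KP solitons and higher Tamari orders from a sign identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen showed that tree-shaped KP line solitons evolve along
maximal chains of Tamari lattices, and that behind this lies a reduction of higher
Bruhat orders to higher Tamari orders. We derive both results from one identity
between signs. The proof needs no zonotopal tilings, no parity cases and no
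genericity assumption on the soliton parameters.
\end{abstract}

\section{Introduction}
Long waves in shallow water can form networks of nearly straight crests. Such
patterns are modelled by line soliton solutions of the Kadomtsev-Petviashvili (KP-II)
equation
\[
   (-4\,u_t+u_{xxx}+6\,uu_x)_x+3\,u_{yy}=0 \; .
\]
For the simplest solutions the network is a tree, whose shape changes with time.
The main result of Dimakis and M\"uller-Hoissen in \cite{DMH12}, which builds on
\cite{DMH11}, has two parts.
\begin{itemize}
\item[(A)] Every element $U$ of a higher Bruhat order $B(N,n)$ has a `visible part'
$R(U)$. An edge $U\to U'$ is non-visible if and only if $R(U)=R(U')$. The visible
parts inherit a partial order, the \emph{higher Tamari order} $T(N,n)$.
\item[(B)] As the $n$-th variable of the KP hierarchy increases, a tree-shaped soliton
with $N$ phases runs through a maximal chain of $B(N,n)$, and its visible phase
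coincidences run through the image of this chain in $T(N,n)$. For $n=3$, which is the
time evolution, one obtains planar rooted binary trees related by right rotations,
forming a maximal chain of a Tamari lattice.
\end{itemize}

In \cite[Proposition~4.4]{DMH12}, the criterion in (A) is proved by going through
eight combinations of parities and orderings. A refinement with three colours, also
proved by cases, appears in \cite{DMH15}. Another route identifies $B(N,n)$ with the
cubillages of a cyclic zonotope \cite{KV,Th03}, and $R(U)$ with a cross-section.
Williams \cite{Wil} used it to prove the deeper fact that $T(N,n)$ is a higher
Stasheff-Tamari order. The treatment of (B) in \cite{DMH11,DMH12} rests on a separate
series of convexity and neighbourhood arguments at generic points. Soliton graphs can
also be studied as duals of regular subdivisions of a polygon, see \cite{KK}.

Here we write visibility as a product of two signs. Along an edge of $B(N,n)$, both
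signs contain a common factor, which cancels (Lemma~\ref{lem:sign}). This gives (A).
Since the product is also the sign of a difference of two phases, (B) follows by
sorting the critical values, with no local analysis of the critical events.

One definition needs care. In \cite{DMH12}, $R(U)$ is introduced as a subposet of a
poset $Q(U)$, while the proof there compares the underlying sets. We prove (A) for
these sets, and for the posets generated by the packet relations between their
members. For the order \emph{induced} from $Q(U)$ the criterion is false, as
Example~\ref{ex:induced} shows.

Section~\ref{sec:tropical} introduces the solitons. Section~\ref{sec:orders} proves
(A) and Section~\ref{sec:evolution} proves (B). Section~\ref{sec:remarks} contains the
counterexample and two supplements. We write $[N]=\{1,\ldots,N\}$, denote by
$\binom{[N]}{n}$ the set of its $n$-subsets, and often omit braces, as in $I\cup k$ or
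$ijk$.

\section{Tropical approximation of tree-shaped KP line solitons}
\label{sec:tropical}
Let $N=M+1$, and fix real constants $p_1<\cdots<p_N$ and $c_1,\ldots,c_N$. The
solutions in question are
\[
  u=2\,(\log\tau)_{xx}\,,\qquad \tau=\sum_{j=1}^N e^{\theta_j}\,,\qquad
  \theta_j=\sum_{r=1}^M p_j^r\,t^{(r)}+c_j\,,
\]
where $t^{(1)}=x$, $t^{(2)}=y$, $t^{(3)}=t$. The tropical approximation replaces
$\log\tau$ by $\max_j\theta_j$. For fixed $t^{(3)},\ldots,t^{(M)}$, the \emph{soliton
graph} is the set of points $(x,y)$ at which at least two phases attain this maximum.

Let $1\le n\le M$ and $I\in\binom{[N]}{n}$. Given $t^{(n)},\ldots,t^{(M)}$, polynomial
interpolation yields exactly one choice of $t^{(1)},\ldots,t^{(n-1)}$ for which the
phases $\theta_i$, $i\in I$, have a common value $\theta_I$. The resulting point
$\mathbf t_I$ is called \emph{visible} if no phase exceeds $\theta_I$ there.

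For $J\subset[N]$, consider the divided difference
\[
   \theta[J]=\sum_{j\in J}\frac{\theta_j}{\prod_{i\in J\setminus j}(p_j-p_i)} \; .
\]
By Lagrange's formula, it is the coefficient of $z^{|J|-1}$ in the polynomial of degree
less than $|J|$ that takes the value $\theta_j$ at $z=p_j$ for all $j\in J$. If
$|K|=n+1$, terms $p_j^r$ with $r<n$ therefore do not contribute to $\theta[K]$, and
\begin{equation}\label{eq:critical}
   \theta[K]=t^{(n)}-t^{(n)}_K \, ,
\end{equation}
where the \emph{critical value} $t^{(n)}_K$ does not depend on $t^{(1)},\ldots,t^{(n)}$.
Lemma~3.1 and Proposition~3.3 of \cite{DMH12} become two classical properties of
divided differences (compare \cite[Section~2]{EM}).

\begin{lemma}
For distinct $k,l\in L\subset[N]$,
\begin{equation}\label{eq:recursion}
   \theta[L\setminus k]-\theta[L\setminus l]=(p_l-p_k)\,\theta[L] \; .
\end{equation}
For $k\notin I$, at the point $\mathbf t_I$,
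\begin{equation}\label{eq:difference}
   \theta_k-\theta_I=\theta[I\cup k]\,\prod_{i\in I}(p_k-p_i) \; .
\end{equation}
\end{lemma}
\begin{proof}
Multiplying the $j$-th term of $\theta[L]$ by $p_j-p_k$, for each $j$, produces
$\theta[L\setminus k]$. This gives (\ref{eq:recursion}). Subtracting $\theta_I$ from all
phases does not change $\theta[I\cup k]$ and leaves only its $k$-th term. This gives
(\ref{eq:difference}).
\end{proof}

\section{Higher Bruhat and higher Tamari orders}
\label{sec:orders}

\subsection{Higher Bruhat orders}
Let $1\le n<N$. The \emph{packet} of $L\subset[N]$ is
$P(L)=\{L\setminus k \mid k\in L\}$. In its lexicographic order, $L\setminus k$ precedes
$L\setminus l$ iff $k>l$. A set $U\subset\binom{[N]}{n+1}$ is \emph{consistent} if it
meets each $P(L)$, $|L|=n+2$, in a beginning or an ending segment of this order. An
\emph{edge} $U\stackrel{K}{\to}U'$ is a pair of consistent sets with $U'=U\cup\{K\}$ and
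$K\notin U$. The edges generate the \emph{higher Bruhat order} $B(N,n)$ on the consistent
sets.

We recall two facts from \cite{MS,Zie}, which only serve to interpret the definitions
below. First, $\emptyset$ is the least and $\binom{[N]}{n+1}$ the greatest element of
$B(N,n)$. Second, each consistent $U$ is the inversion set of an \emph{admissible order}.
This means a linear order on $\binom{[N]}{n}$ that is lexicographic on $P(K)$ for
$K\notin U$ and reverse lexicographic on $P(K)$ for $K\in U$.

Let $U\stackrel{K}{\to}U'$ be an edge and $L=K\cup l$, $l\notin K$. Then $U\cap P(L)$ and
$U'\cap P(L)$ are both beginning or both ending segments. This is clear if the former is
empty. Otherwise it holds because a segment containing the first (last) member of $P(L)$
is a beginning (ending) segment. Since $|P(L)|>1$, only one alternative occurs. We set
\[
  \eta(L)=\begin{cases}-1&\text{for beginning segments,}\\
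                       +1&\text{for ending segments,}\end{cases}
  \qquad\quad
  \sigma_U(J)=\begin{cases}-1&\text{if } J\notin U,\\ +1&\text{if } J\in U.\end{cases}
\]
Thus $U$ contains exactly the members of $P(L)$ before $K$ if $\eta(L)=-1$, and exactly
those after $K$ if $\eta(L)=+1$. As a formula,
\begin{equation}\label{eq:segment}
   \sigma_U(L\setminus k)=\sigma_{U'}(L\setminus k)=\sgn(l-k)\,\eta(L)
   \qquad\text{for all } k\in K \; .
\end{equation}

\subsection{Higher Tamari orders}
For $k\notin J$, let
\[
   \varepsilon(J,k)=\prod_{j\in J}\sgn(k-j) \; .
\]
We split a packet into the halves
$P_\pm(K)=\{K\setminus k \mid \varepsilon(K\setminus k,k)=\pm1\}$. They alternate in
lexicographic order, starting with a member of $P_+(K)$.

\begin{definition}
Let $U\in B(N,n)$ and $I\in\binom{[N]}{n}$. An index $k\notin I$ \emph{hides $I$ in $U$} if
\[
   \varepsilon(I,k)\,\sigma_U(I\cup k)=+1 \; .
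\]
An index $l\notin K$ \emph{hides the edge} $U\stackrel{K}{\to}U'$ if
\[
   \varepsilon(K,l)\,\eta(K\cup l)=+1 \; .
\]
A set or an edge is \emph{visible} if no index hides it. $R(U)$ is the set of all $I$
that are visible in $U$.
\end{definition}

These are the notions of \cite[Section~4.2]{DMH12}, where
$\varepsilon(K\setminus k,k)=+1$ and $-1$ are written as $k\in K_>$ and $k\in K_<$. As in
\cite{DMH15}, we use both $U$ and $U'$ to determine the type of segment.

We order the visible members of each packet $P(K)$ lexicographically if $K\notin U$, in
reverse if $K\in U$, and take the transitive closure. This makes $R(U)$ a poset, since
all these relations hold in an admissible order. If $K\setminus k$ is visible, then
$\sigma_U(K)=-\varepsilon(K\setminus k,k)$. Hence the set $R(U)$ determines its order, and
$R(U)=R(U')$ has the same meaning for sets as for posets.

\begin{lemma}\label{lem:sign}
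Let $U\stackrel{K}{\to}U'$ be an edge, $k\in K$ and $l\notin K$. Then $l$ hides
$K\setminus k$ in $U$ iff it hides $K\setminus k$ in $U'$ iff it hides the edge.
\end{lemma}
\begin{proof}
Let $L=K\cup l$. By (\ref{eq:segment}), for $U$ and likewise for $U'$,
\[
  \varepsilon(K\setminus k,l)\,\sigma_U(L\setminus k)
  =\varepsilon(K\setminus k,l)\,\sgn(l-k)\,\eta(L)
  =\varepsilon(K,l)\,\eta(L) \; . \qedhere
\]
\end{proof}

The lemma has a known geometric meaning. In the cubillage associated with $U$, the
indices hiding $I$ form the initial vertex of the cube with directions $I$
\cite{Th03,Wil}, and the cubes changed by an edge are facets of one higher-dimensional
cube. The computation above makes it unnecessary to construct the cubillage.

\begin{thm}\label{thm:A}
An edge $U\stackrel{K}{\to}U'$ of $B(N,n)$ is non-visible iff $R(U)=R(U')$. If it is
visible, then
\begin{equation}\label{eq:flip}
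  R(U)\setminus R(U')=P_+(K)\,,\qquad R(U')\setminus R(U)=P_-(K) \; .
\end{equation}
\end{thm}
\begin{proof}
Only the sign $\sigma(K)$ changes along the edge, so $R(U)$ and $R(U')$ agree outside
$P(K)$. If some $l$ hides the edge, then by Lemma~\ref{lem:sign} it hides every member of
$P(K)$, in $U$ and in $U'$. Hence $R(U)=R(U')$. If the edge is visible, the lemma shows
that $K\setminus k$ can only be hidden by $k$. Since $\sigma_U(K)=-1$ and
$\sigma_{U'}(K)=+1$, the visible part of $P(K)$ is then $P_+(K)$ in $U$ and $P_-(K)$ in $U'$.
\end{proof}

The passage from $R(U)$ to $R(U')$ along a visible edge will be called a \emph{flip} with
label $K$.

\begin{corollary}\label{cor:poset}
No non-empty sequence of flips returns to its starting point. In particular, a chain of
edges in $B(N,n)$ that contains a visible edge has different visible parts at its ends.
\end{corollary}
\begin{proof}
Give the $n$-subsets of $[N]$, in lexicographic order, the weights
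$\frac12,\frac14,\frac18,\ldots$ A flip removes the first member of $P(K)$, which
outweighs all later sets together. So it lowers the total weight.
\end{proof}

The relations $R(U)\le R(U')$, for $U\le U'$, thus generate a partial order on
$\{R(U)\mid U\in B(N,n)\}$. This is the \emph{higher Tamari order} $T(N,n)$. By
construction, $R:B(N,n)\to T(N,n)$ is surjective and order preserving, and (A) is proved.

As in \cite{DMH12}, a sequence of flips from the least to the greatest element is called
a maximal chain of $T(N,n)$. For $n\ge2$ this agrees with the usual meaning, see
Remark~\ref{rem:cover}.

\begin{example}\label{ex:tamari}
Let $n=3$, and regard triples as triangles in a convex polygon with vertices
$1,\ldots,N$. A triangulation is dual to a planar rooted binary tree, with its root at
the side $\{1,N\}$ and its leaves at the sides $\{i,i+1\}$. A triple $I$ is visible in
$\emptyset$ iff $\varepsilon(I,k)=+1$ for all $k\notin I$, and in $\binom{[N]}{4}$ iff all
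these signs are $-1$. Hence
\[
  R(\emptyset)=\{\{1,i,i+1\}\mid 1<i<N\}\,,\qquad
  R\big(\tbinom{[N]}{4}\big)=\{\{i-1,i,N\}\mid 1<i<N\} \; .
\]
These triangulations are dual to the left comb and the right comb. For
$K=\{i<j<k<l\}$, the flip (\ref{eq:flip}) is
\[
   \{ijk,\,ikl\}\;\longrightarrow\;\{ijl,\,jkl\} \; .
\]
In a triangulation, this exchanges the diagonals of a quadrilateral, which is a right
rotation of the dual tree. By induction, every maximal chain of $T(N,3)$ consists of
triangulations. Since right rotations are the cover relations of the Tamari lattice
$\mathbb T_{N-2}$, it is a maximal chain of that lattice.
\end{example}

\section{KP line soliton evolutions}
\label{sec:evolution}
Fix $n\in[M]$ and arbitrary values of $t^{(n+1)},\ldots,t^{(M)}$. List the
$(n+1)$-subsets of $[N]$ as $K_1,\ldots,K_q$ by increasing critical value $t^{(n)}_K$,
breaking ties lexicographically, and let $U_a=\{K_1,\ldots,K_a\}$. Each non-critical
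value of $t^{(n)}$ determines an index $a$ by $U_a=\{K\mid t^{(n)}_K<t^{(n)}\}$.

\begin{thm}\label{thm:B}
$U_0\to U_1\to\cdots\to U_q$ is a maximal chain of $B(N,n)$. With repetitions omitted,
$R(U_0),\ldots,R(U_q)$ is a maximal chain of $T(N,n)$. At a non-critical value of
$t^{(n)}$ with index $a$, the point $\mathbf t_I$ is visible iff $I\in R(U_a)$.
\end{thm}
\begin{proof}
For $|L|=n+2$, (\ref{eq:critical}) and (\ref{eq:recursion}) give
\[
   t^{(n)}_{L\setminus l}-t^{(n)}_{L\setminus k}=(p_l-p_k)\,\theta[L] \; .
\]
So $P(L)$ is listed in lexicographic order if $\theta[L]\le0$, and in reverse order
otherwise. Every $U_a$ is therefore consistent. This proves the first assertion, and the
second follows from Theorem~\ref{thm:A}. For the third, (\ref{eq:critical}) and
(\ref{eq:difference}) show that, at $\mathbf t_I$,
\[
   \sgn(\theta_k-\theta_I)=\varepsilon(I,k)\,\sigma_{U_a}(I\cup k) \; .
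\]
Thus $\theta_k$ exceeds $\theta_I$ precisely if $k$ hides $I$.
\end{proof}

If the labels of the flips have distinct critical values, the soliton displays each
member of the chain in $T(N,n)$ on an interval of $t^{(n)}$. Otherwise, flips with the
same critical value take place simultaneously.

\begin{corollary}\label{cor:trees}
Let $n=3\le M$. At a non-critical time $t$ with index $a$, the soliton graph is the
planar rooted binary tree dual to $R(U_a)$. The soliton therefore evolves by right
rotations from the left comb to the right comb, along a maximal chain of
$\mathbb T_{M-1}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:B} and Example~\ref{ex:tamari}, the visible points $\mathbf t_{ijk}$
correspond to the triangles of the triangulation $R(U_a)$. They are distinct, since a
coincidence of four phases would make $t$ critical. It remains to identify the edges of
the graph. On the line $\theta_i=\theta_j$, (\ref{eq:difference}) reads
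\[
   \theta_k-\theta_i=(p_k-p_i)(p_k-p_j)\,\big(y-t^{(2)}_{ijk}\big) \; .
\]
The visible part of this line is thus an intersection of closed half-lines, and its
endpoints are exactly the visible points $\mathbf t_{ijk}$. It is empty if no triangle
has the side $ij$. If $ij$ is a diagonal of the triangulation, it is the segment joining
the points of the two adjacent triangles. For $\{1,N\}$ all the half-lines point towards
$y=+\infty$, which gives the root. For $\{i,i+1\}$ they all point towards $y=-\infty$,
which gives a leaf. Along it $x=-(p_i+p_{i+1})\,y+\mathrm{const}$, so the leaves appear
from left to right in the order of $i$.
\end{proof}

This completes the proof of (B).

\section{Further remarks}
\label{sec:remarks}
The poset $Q(U)$ of \cite{DMH12} is the intersection of all admissible orders with
inversion set $U$. It can relate two visible sets through non-visible ones, and a
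non-visible edge can destroy such a relation.

\begin{example}\label{ex:induced}
Let $N=7$, $n=4$ and $A=\{1,2,3\}$. Set
\[
   U'=\big\{J\in\tbinom{[7]}{5} \;\big|\; |J\cap A|=2\big\}\,,\qquad K=12567\,,\qquad
   U=U'\setminus\{K\} \; .
\]
Let $|L|=6$. If $|L\cap A|=2$, then $U'$ meets $P(L)$ in its first four members, and $U$
in its first three or four. If $|L\cap A|=3$, then $U'$ meets $P(L)$ in its last three
members, and $U$ in its last two or three. So $U\stackrel{K}{\to}U'$ is an edge. It is
hidden by $4$, since $\varepsilon(K,4)=\eta(124567)=-1$.

The sets $1234$ and $4567$ are visible in $U$ and $U'$, because all their signs
$\varepsilon$ are $+1$ and none of their supersets lies in $U'$. Since $12345$, $12356$,
$12567$ and $14567$ are not in $U$, we have
\[
    1234<1235<1256<1567<4567 \qquad\text{in } Q(U) \; .
\]
Now take an admissible order with inversion set $U'$, and let $F$ be the family of
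$4$-sets with at least two elements in $A$. A packet $P(J)$ meets both $F$ and its
complement only if $J\in U'$, and then its members in $F$ come last. Moving all of $F$ to
the end, in unchanged order, therefore yields another admissible order with inversion set
$U'$. In it, $4567$ precedes $1234$. Hence $Q(U)$ and $Q(U')$ induce different orders on
the set $R(U)=R(U')$.
\end{example}

\begin{remark}\label{rem:cover}
For $n\ge2$, every flip is a cover relation of $T(N,n)$. The following count is modelled
on Thomas' encoding of triangulations by partitions into boxes \cite{Th02}. For
$s_1<\cdots<s_n$ in $\mathbb Z+\frac12$, count the sets $I\in R(U)$ with
$i_1<s_1<\cdots<i_n<s_n$. Suppose that $K\setminus k$ satisfies these inequalities. If
$k<s_n$, then exactly one other member of $P(K)$ does, and it lies in the opposite half.
If $k>s_n$, no other member does. A flip with label $K$ thus lowers the count by one if
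$s$ \emph{interlaces} $K$, that is $k_1<s_1<\cdots<s_n<k_{n+1}$, and otherwise preserves it.

Consider a sequence of flips with the same ends as a single flip with label $K$. Each $s$
interlacing $K$ then interlaces the label of exactly one step, and any other $s$
interlaces none. Let $\{j_1<\cdots<j_{n+1}\}$ be one of these labels. The choices
$s_r=j_r+\frac12$ and $s_r=j_{r+1}-\frac12$ show that $j_r=k_r$ for $2\le r\le n$. Hence
$(k_2-\frac12,\,k_2+\frac12,\,k_3+\frac12,\ldots,k_n+\frac12)$ interlaces all the labels,
and the sequence has only one step.
\end{remark}

\begin{remark}
Every right rotation is performed by some soliton, so that Example~\ref{ex:tamari} gives
$T(N,3)=\mathbb T_{N-2}$. We use the usual construction of a regular subdivision by
folding along diagonals. The diagonals common to the two triangulations cut the polygon
into triangles and one quadrilateral $K$. For each such diagonal $\{i<j\}$ let
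$g_{ij}(z)=(z-p_i)(z-p_j)$. Set $c_m=\sum_{ij}\min\{0,g_{ij}(p_m)\}$, and $t^{(r)}=0$ for
$r>3$. For a cell $C$, let $g_C$ be the sum of those $g_{ij}$ with
$C\subset\{i,\ldots,j\}$. Term by term, $c_m\le g_C(p_m)$. Equality holds iff $m\in C$,
since any other vertex is separated from $C$ by one of the diagonals.

At $t=0$, at the point $(x,y)$ given by $g_C(z)=g_C(0)-xz-yz^2$, the phases of $C$
therefore coincide and exceed all others. In particular, $\theta[K]=t$. By continuity and
(\ref{eq:difference}), the soliton displays the first triangulation for small $t<0$ and
the second for small $t>0$.
\end{remark}

We have not reproved the identification of $T(N,n)$ with a higher Stasheff-Tamari order,
which is a conjecture in \cite{DMH12} and a theorem in \cite{Wil}. Nor have we treated the
correspondence between maximal chains of $T(N,n)$ and linear extensions of the elements of
$T(N,n+1)$, which \cite{DMH12} mentions in a remark without proof. For its counterpart in
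terms of triangulations of cyclic polytopes, see \cite{Ram}.

\end{document}
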